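\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theor}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\mC}{\mathbb C}
\newcommand{\mZ}{\mathbb Z}
\newcommand{\mP}{\mathbb P}
\newcommand{\gh}{\mathfrak h}
\newcommand{\bfe}{\mathbf e}
\newcommand{\pa}{\partial}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sln}{\mathrm{sl}_N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\cW}{\mathcal W}
\newcommand{\si}{\sigma}
\newcommand{\ka}{\kappa}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\oh}{\tfrac12}

\begin{document}

\begin{center}
{\Large\bf Quantum universality of the Calogero-Moser model}
\end{center}
\begin{center}
Claude\\
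Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We quantize the symplectic Hecke correspondence between the elliptic
Calogero-Moser model and the elliptic Euler-Arnold top, for every $N$ and
arbitrary spin. If the top acts by Lie derivatives on tensor fields on
$\mP^{N-1}$, then its Hamiltonian, written in terms of the zeros of a theta
function, is the spin Calogero-Moser Hamiltonian. For any number of marked
points and any level, an explicit gauge transformation carries the elliptic
Knizhnik-Zamolodchikov equations, including the heat equation, to the
Knizhnik-Zamolodchikov-Bernard equations. As consequences we obtain
finite-dimensional spaces of eigenfunctions and complexes of intertwining
operators for the spin Calogero-Moser model.
\end{abstract}

\tableofcontents

\section{Introduction}

The elliptic Calogero-Moser model (ECMM) with spin \cite{GH,Kr} and the
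elliptic top (ET) are Hitchin systems on an elliptic curve, attached to
bundles of degree zero and one. Levin, Olshanetsky and Zotov \cite{LOZ} related
them by a singular gauge transformation, the symplectic Hecke correspondence.
Olshanetsky's review \cite{O} presents this equivalence together with two
other appearances of the ECMM, in isomonodromic deformations and in the
Knizhnik-Zamolodchikov-Bernard (KZB) equation. In both works the equivalence
with the top is classical.

Both sides have quantum, non-stationary versions. These are the KZB equations
\cite{B,FW} and the elliptic KZ equations with Belavin's $r$-matrix
\cite{E,KT}. They were placed in one family in \cite{LOSZ}, where the
construction of Hecke operators intertwining them was deferred to a later
paper. We know of no such construction for general $N$ and spin.

The closest results are the following. Hasegawa \cite{H} obtained the spinless
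Ruijsenaars operators from a factorized $L$-operator for Belavin's $R$-matrix.
Etingof and Schiffmann \cite{ES} used the vertex-IRF transformation to compare
tensor products of vector representations of the two elliptic quantum groups.
For $N=2$ a gauge transformation from the elliptic KZ equation to the KZB
equation was found in \cite{BLP}, in the setting of the Bethe ansatz. Sokolov
and Turbiner \cite{ST} wrote the spinless three-body Hamiltonian as a quantum
$\mathrm{sl}_3$ top, and the extension to all $N$ was conjectured in \cite{MS}.
Smirnov and Turbiner \cite{SmT} substituted matrix differential operators for
the generators in the algebraic forms of the rational and trigonometric
three-body models. Finally, an isomorphism of bundles of conformal blocks under
a rotation of the affine Dynkin diagram is expected on general grounds, see
\cite{FS}.

In this paper we construct the quantum correspondence explicitly, for all $N$,
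all finite-dimensional spins, any number of marked points and any complex
level. In the one-point stationary case it reads
\begin{equation}\label{main}
\rho(H^{ET})=-\oh\sum_{j}\pa_j^2+\sum_{j<k}\si_{jk}(\si_{kj}+1)E_2(u_j-u_k)\,.
\end{equation}
Here $\rho$ is the action of $\sln$ on tensor fields on $\mP^{N-1}$ whose type
is an arbitrary $\mathrm{gl}_{N-1}$-module $W$, and the $\si_{jk}$ are constant
elements of $\mathrm{gl}_{N-1}$. The spinless model is the case $\dim W=1$.

In Sect.~2 we prove the quantum version of the gauge equivalence of the Lax
operators and deduce (\ref{main}) together with its multi-point form. In
Sect.~3 we prove the equivalence of the elliptic KZ and KZB equations. In
Sect.~4 we show that all finite-dimensional representations are covered, on
either side, and derive some consequences. All equivalences are identities
between differential operators; self-adjoint realizations are not discussed.

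\section{Quantum Calogero-Moser model and quantum tops}

Let $\bfe(x)=\exp(2\pi ix)$, $\Gamma=\mZ+\tau\mZ$, and let $\vartheta(z)$ be the
odd theta function. Put
$$
E_1=\frac{\vartheta'}{\vartheta}\,,\quad E_2=-E_1'\,,\quad
\phi(u,z)=\frac{\vartheta'(0)\vartheta(u+z)}{\vartheta(u)\vartheta(z)}\,,\quad
\phi'(u,z)=\pa_u\phi(u,z)\,.
$$
The function $\phi$ is symmetric, $1$-periodic in each argument, and satisfies
$\phi(-u,-z)=-\phi(u,z)$, $\phi(u,z+\tau)=\bfe(-u)\phi(u,z)$ and
$\phi(u,z)=1/z+E_1(u)+O(z)$. We need two standard identities:
\begin{align}
\phi(u,z)\phi(-u,z)&=E_2(z)-E_2(u)\,,\label{f1}\\
\phi(u,z)\phi(-u,z-w)&=\phi'(u,w)+\phi(u,w)\bigl(E_1(z-w)-E_1(z)\bigr)\,.
\label{f2}
\end{align}
In each of them both sides are elliptic in $z$, have the same polar parts and
vanish at $z=-u$.

Fix $N\ge2$ and points $z_0=0,z_1,\dots,z_n$, distinct modulo $\Gamma$. The
case $n=0$ is the one considered in \cite{O}. Attach finite-dimensional
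$\sln$-modules $V_1,\dots,V_n$ to $z_1,\dots,z_n$ and put
$V=V_1\otimes\dots\otimes V_n$. For a matrix $T$ we write $T^{(a)}$ for the
action of its traceless part at $z_a$.

\subsection{ECMM with spin}

{\sl Description of the system}

Let $\gh=\{u\in\mC^N:\sum u_j=0\}$ and $u_{jk}=u_j-u_k$. We always assume
$u_{jk}\notin\Gamma$ for $j\ne k$. Let $\pa_j$ be the derivative along
$e_j-\frac1N\sum_ke_k$, and let $\Delta=\sum\pa_j^2$. Attach an $\sln$-module
$V_0$ to $z_0$. The Lax operator is
\begin{equation}\label{LCM}
L^{CM}_{jj}=-\pa_j+\sum_{a=0}^nE_1(z-z_a)e_{jj}^{(a)}\,,\qquad
L^{CM}_{jk}=\sum_{a=0}^n\phi(u_{kj},z-z_a)e_{kj}^{(a)}\quad(j\neq k)\,,
\end{equation}
where $e_{jk}$ are the matrix units. The wave functions take values in the
zero weight subspace $(V_0\otimes V)[0]$. On them $\tr L(z)^2$ is elliptic in
$z$, so it has a unique expansion
\begin{equation}\label{exp}
\oh\tr L(z)^2=H_\tau+\sum_{a=0}^n\bigl(H_aE_1(z-z_a)+c_aE_2(z-z_a)\bigr)\,.
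\end{equation}
The coefficients $H^{CM}_a$, $H^{CM}_\tau$ are the KZB Hamiltonians \cite{FW};
formula (\ref{exp}) fixes our signs and normalizations. For $n=0$ we get
$H^{CM}_\tau=-H^{CM}$, where
\begin{equation}\label{HCM}
H^{CM}=-\oh\Delta+\sum_{j<k}e_{jk}e_{kj}E_2(u_{jk})\,.
\end{equation}

\bigskip
{\sl Spin variables and tensor fields}

Let $W$ be a finite-dimensional module over the Lie algebra
$\mathrm{gl}(\gh)\cong\mathrm{gl}_{N-1}$. A local tensor field of type $W$ is a
$W$-valued holomorphic function of the coordinates. A change of coordinates
acts on it through the Jacobian matrix, lifted locally to the universal cover
of $\mathrm{GL}(\gh)$. If $v$ is a vector field with Jacobian matrix
$v'\in\mathrm{gl}(\gh)$, the Lie derivative is
\begin{equation}\label{Lie}
\cL_v=\pa_v-v'\,,\qquad[\cL_v,\cL_{\tilde v}]=\cL_{[v,\tilde v]}\,.
\end{equation}
For $j\neq k$ define $\si_{jk}\in\mathrm{gl}(\gh)$ by
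$$
\si_{jk}(y)=y_j(e_j-e_k)\,,\qquad y\in\gh\,.
$$
Similar generators appear in \cite{ACF}. Note that $\tr\si_{jk}=1$. We write
$W(c)$ for $W$ twisted by the character $c\cdot\tr$. Thus $\si_{jk}$ acts on
$W(c)$ as $\si_{jk}+c$.

Let $\cM(W)$ be the span of the expressions $t_1^{\nu_1}\cdots t_N^{\nu_N}w$
with $\nu\in\gh$, $w\in W$. Put $D_j=t_j\,\pa/\pa t_j$ and
\begin{equation}\label{M}
e_{jj}\mapsto D_j\,,\qquad e_{jk}\mapsto\frac{t_j}{t_k}\,(D_k-\si_{kj})\,.
\end{equation}
These are the Lie derivatives along $t_j\,\pa/\pa t_k$ on the projective space
with homogeneous coordinates $t_j$. They are written in the coordinates
$\log t\in\mC^N/\mC(1,\dots,1)=\gh^*$, and $\mathrm{gl}(\gh^*)$ is identified
with $\mathrm{gl}(\gh)$ by minus the transposition. Hence $\cM(W)$ is an
$\sln$-module. Evaluation at $t=(1,\dots,1)$ gives an isomorphism
\begin{equation}\label{ev}
(\cM(W)\otimes V)[0]\cong W\otimes V\,,
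\end{equation}
which we use without further comment.

\subsection{Elliptic top on $\mathrm{SL}(N,\mC)$}

{\sl Description of the top}

Let $X$ be the space of entire functions with
$$
g(x+1)=(-1)^Ng(x)\,,\qquad g(x+\tau)=(-1)^N\bfe(-Nx-N\tau/2)\,g(x)\,.
$$
We identify $X$ with $\mC^N$ by means of the basis
$$
\theta_r(x)=\sum_{m\in r+N/2+N\mZ}\bfe\Bigl(\frac{m^2\tau}{2N}+m\bigl(x+\oh\bigr)\Bigr)\,,
\qquad r\in\mZ/N\mZ\,.
$$
These functions satisfy
\begin{equation}\label{heat}
4\pi iN\,\pa_\tau\theta_r=\theta_r''\,.
\end{equation}
For $\al\in\mZ^2$ put $\omega_\al=(\al_1+\al_2\tau)/N$ and
$$
(T_\al g)(x)=\bfe\bigl(\al_2x+\al_2^2\tau/2N\bigr)\,g(x+\omega_\al)\,.
$$
Then $T_\al\theta_r=\mathrm{const}\cdot\bfe(r\al_1/N)\theta_{r+\al_2}$, with a
constant independent of $r$ and $\tau$. So the $T_\al$ are the usual products
of the clock and shift matrices. Belavin's $r$-matrix is
$$
r(z)=\frac1N\sum_{\al\neq0}\bfe(\al_2z/N)\,\phi(\omega_\al,z)\,
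T_\al\otimes T_\al^{-1}\,,
$$
where $\al$ runs over $(\mZ/N\mZ)^2$. The Lax operator is
$$
L^{ET}(z)=\sum_{a=0}^nr(z-z_a)^{(a)}\,.
$$
The first tensor factor of $r$ is the auxiliary matrix and the second acts at
$z_a$. The expansion (\ref{exp}) defines $H_a^{ET}$ and $H^{ET}_\tau$. For
$n=0$, (\ref{f1}) gives $H^{ET}_\tau=-H^{ET}$, where
$$
H^{ET}=\frac1{2N}\sum_{\al\ne0}E_2(\omega_\al)\,
T_\al^{(0)}\,(T_\al^{-1})^{(0)}\in U(\sln)
$$
is the quantum top.

\bigskip
{\sl Functional form of the $r$-matrix}

Regard $F\in X\otimes X$ as a function $F(x,y)$. The next lemma is the
classical limit of the Shibukawa-Ueno and Felder-Pasquier description of
Belavin's $R$-matrix \cite{SU,FP}. We prove it in the form that we need.

\begin{lem}\label{lr}
With $\xi=x-y+z/N$,
\begin{equation}\label{rF}
(r(z)F)(x,y)=\phi(-\xi,z)F\Bigl(y-\frac zN,x+\frac zN\Bigr)
+\Bigl(E_1(\xi)-\frac{E_1(z)+\pa_x-\pa_y}{N}\Bigr)F(x,y)\,.
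\end{equation}
\end{lem}

\begin{proof}
Consider the function $\phi(w,z)\,\phi(\xi+w,-Nw)\,F(x+w,y-w)$ of $w$. It is
$1$-periodic. Under $w\to w+\tau$ its three factors are multiplied by
$\bfe(-z)$, $\bfe(N\xi+2Nw+N\tau)$ and $\bfe(-N(x-y)-2Nw-N\tau)$, so it is
elliptic. Its residues at $w=-\xi$ and $w=0$ are the two terms on the right of
(\ref{rF}). Its residue at $w=\omega_\al$, $\al\neq0$, is
$$
-\tfrac1N\,\phi(\omega_\al,z)\,\bfe\bigl(\al_2(\xi+\omega_\al)\bigr)
F(x+\omega_\al,y-\omega_\al)\,.
$$
Since $(T_\al\otimes T_\al^{-1}F)(x,y)=
\bfe(\al_2(x-y+\omega_\al))F(x+\omega_\al,y-\omega_\al)$, these residues add up
to $-r(z)F$. There are no other poles.
\end{proof}

\subsection{The map of the ET system to the ECMM system}

{\sl The homomorphism}

For $u\in\gh$ put
$$
f_u(x)=\prod_{j=1}^N\vartheta(x-u_j)\in X\,.
$$
The map $u\mapsto[f_u]$ provides local coordinates on the dense open subset of
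$\mP(X)=\mP^{N-1}$ formed by the functions with simple zeros. Under
$f\mapsto e^{\epsilon T}f$ the zeros move with velocity $-v_T$, where
$$
v_T(u)_j=\frac{(Tf_u)(u_j)}{f_u'(u_j)}\,,\qquad v_T(u)\in\gh\,.
$$
The natural action of $\sln=\mathrm{sl}(X)$ on tensor fields of type $W$ on
$\mP(X)$ is therefore
\begin{equation}\label{rho}
\rho(T)=\cL_{v_T}=\pa_{v_T}-v_T'\,.
\end{equation}
It extends to an algebra homomorphism from $U(\sln)$ to differential operators
in $u$ with coefficients in $U(\mathrm{gl}(\gh))$. From now on the top carries
this representation at $z_0$. Its wave functions are thus functions of $u$ with
values in $W\otimes V$.

\bigskip
{\sl The modification matrix}

Define $\Xi(z):X\to\mC^N$ by
\begin{equation}\label{Xi}
(\Xi(z)g)_j=\frac{g(u_j-z/N)}{f_u'(u_j)}\,.
\end{equation}
Up to transposition and conventions, this is the matrix of \cite{LOZ}. Put
$$
\beta_j=\sum_{k\neq j}E_1(u_{jk})\,,\qquad
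Y(z)=\sum_{j\ne k}\phi(u_{kj},z)e_{jk}\,,
$$
$$
A_0(z)=\sum_j\beta_je_{jj}-Y(z)\,,\qquad A(z)=A_0(z)-E_1(z)\,.
$$
The formula for $\pa_z\Xi$ below is the factorization of the spinless Lax
matrix, see \cite{H,VZ}.

\begin{lem}\label{lX}
For $z\notin\Gamma$ the map $\Xi(z)$ is invertible, and
\begin{equation}\label{dX}
\pa_z\Xi=-\tfrac1NA\,\Xi\,,\qquad\pa_j\Xi=C_j\Xi\,,
\end{equation}
where
$$
C_j(z)=e_{jj}A(z)-\beta_je_{jj}+\sum_{k\ne j}E_1(u_{kj})e_{kk}-\tfrac1NA(z)\,.
$$
\end{lem}

\begin{proof}
Let $\psi=\Xi(z)g$. Then
\begin{equation}\label{int}
\frac{g(x-z/N)}{f_u(x)}=\sum_k\psi_k\,\phi(x-u_k,-z)\,.
\end{equation}
Indeed, both sides have the same poles and residues, and the same multipliers
$1$ and $\bfe(z)$. An entire function with these multipliers vanishes when
$z\notin\Gamma$. In particular $\Xi(z)$ is injective.

Since $f_u''(u_j)=2\beta_jf_u'(u_j)$, the expansion of (\ref{int}) at $x=u_j$
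gives
\begin{equation}\label{gp}
\frac{g'(u_j-z/N)}{f_u'(u_j)}=(A\psi)_j\,.
\end{equation}
This proves the first formula. Now differentiate (\ref{Xi}) in $u_j$, treating
the $u_k$ as independent and using
$f_u'(u_j)=\vartheta'(0)\prod_{k\ne j}\vartheta(u_{jk})$. We obtain the first
three terms of $C_j$. Their sum over $j$ is $A$, so the passage to $\pa_j$
subtracts $A/N$.
\end{proof}

\bigskip
{\sl Equivalence of the Lax operators}

Normalize $\Xi(z_a)$ locally to have determinant one and let it act on $V_a$.
Let $\Xi_V$ be the tensor product of these operators, and put
$h_j=\sum_{a\ge1}e_{jj}^{(a)}$. Define a matrix $K(z)$ of operators on
$W\otimes V$-valued functions by
\begin{equation}\label{K}
\begin{aligned}
K_{jj}&=-\pa_j+\sum_{a\ge1}\bigl(E_1(z-z_a)-E_1(z)\bigr)e_{jj}^{(a)}\,,\\
K_{jk}&=\sum_{a\ge1}\phi(u_{kj},z-z_a)e_{kj}^{(a)}
-\phi(u_{kj},z)(h_j+\si_{jk})\qquad(j\ne k)\,.
\end{aligned}
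\end{equation}

\begin{theor}\label{t1}
For all $N$, $n$, $W$ and $V_1,\dots,V_n$,
\begin{equation}\label{lax}
\Xi_V\,\rho(L^{ET}(z))\,\Xi_V^{-1}
=\sum_{j,k}\Xi(z)^{-1}e_{jk}\,\Xi(z)\;K_{jk}(z)\,,
\end{equation}
\begin{equation}\label{tr}
\Xi_V\,\rho\bigl(\tr L^{ET}(z)^2\bigr)\,\Xi_V^{-1}=\tr L^{CM}(z)^2\,,
\end{equation}
where $L^{CM}$ is taken with $V_0=\cM(W(1))$. In particular, for $n=0$ the
identity (\ref{main}) holds.
\end{theor}

\begin{proof}
{\it Step 1: the point $z_0$.} Fix $u$, an index $j$ and $g\in X$, and let
$\psi=\Xi(z)g$. Consider the following vector field in a new variable
$\tilde u=u+\ve$, $\ve\in\gh$:
$$
v(\tilde u)=\frac1N\sum_{\al\ne0}\bfe(\al_2z/N)\phi(\omega_\al,z)\,
(\Xi(z)T_\al g)_j\;v_{T_\al^{-1}}(\tilde u)\,.
$$
Here $\Xi(z)$ is taken at $u$. The $k$-th component of $v$ is the value of
$r(z)(g\otimes f_{\tilde u})$ at $(u_j-z/N,\tilde u_k)$, divided by
$f_u'(u_j)f_{\tilde u}'(\tilde u_k)$. Since $f_{\tilde u}(\tilde u_k)=0$,
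Lemma \ref{lr} gives
$$
v_k=\frac{\psi_j}N+\phi(\tilde u_k-u_j,z)\,
\frac{g(\tilde u_k-z/N)}{f'_{\tilde u}(\tilde u_k)}\,
\frac{f_{\tilde u}(u_j)}{f_u'(u_j)}\,.
$$
The last fraction is $-\ve_j+O(\ve^2)$. Hence
$v_k=\psi_j/N-\ve_jY_{jk}\psi_k+O(\ve^2)$ for $k\neq j$. The remaining component
is determined by $\sum_kv_k=0$, so
$$
v=-\psi_j\Bigl(e_j-\frac1N\sum_ke_k\Bigr)
+\sum_{k\ne j}Y_{jk}\psi_k\,\si_{jk}(\ve)+O(\ve^2)\,.
$$
At $\tilde u=u$ we get
$\cL_v=-\psi_j\pa_j-\sum_{k\ne j}Y_{jk}\psi_k\si_{jk}$. Put
$P_{jk}=\Xi(z)^{-1}e_{jk}\Xi(z)$. We have shown that
\begin{equation}\label{s1}
\rho\bigl(r(z)^{(0)}\bigr)=-\sum_jP_{jj}\,\pa_j-\sum_{j\ne k}P_{jk}Y_{jk}\si_{jk}\,.
\end{equation}

{\it Step 2: the other points.} Apply Lemma \ref{lr} to $r(z-w)$ at
$x=u_j-z/N$, $y=u_k-w/N$, so that $\xi=u_{jk}$. For $j=k$ use the limit
$$
\phi(-\xi,z-w)F(x-\xi,y+\xi)+E_1(\xi)F\ \longrightarrow\
\bigl(E_1(z-w)+\pa_x-\pa_y\bigr)F\,,\qquad\xi\to0\,.
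$$
By (\ref{gp}), $\pa_x$ and $\pa_y$ act as $A(z)\otimes1$ and $1\otimes A(w)$.
Thus the conjugate $R$ of $r(z-w)$ by $\Xi(z)\otimes\Xi(w)$ is
\begin{align*}
R\equiv{}&\sum_{j\ne k}\bigl(\phi(u_{kj},z-w)\,e_{jk}\otimes e_{kj}
+E_1(u_{jk})\,e_{jj}\otimes e_{kk}\bigr)+\tfrac1N\,1\otimes A(w)\\
&+\sum_j\bigl(E_1(z-w)\,e_{jj}\otimes e_{jj}+e_{jj}A(z)\otimes e_{jj}
-e_{jj}\otimes e_{jj}A(w)\bigr)\,.
\end{align*}
Here $\equiv$ means that terms with a scalar second factor are omitted; they
act by zero at $z_a$. By the definition of $C_j$,
\begin{equation}\label{s2}
\begin{aligned}
R\equiv{}&\sum_{j\ne k}\phi(u_{kj},z-w)\,e_{jk}\otimes e_{kj}
-\sum_je_{jj}\otimes C_j(w)\\
&+\sum_je_{jj}\bigl(E_1(z-w)-E_1(z)-Y(z)\bigr)\otimes e_{jj}\,.
\end{aligned}
\end{equation}
Conjugation by $\Xi_V$ replaces $\pa_j$ in (\ref{s1}) by
$\pa_j-\sum_{a\ge1}C_j(z_a)^{(a)}$. Add (\ref{s2}) with $w=z_a$ for
$a=1,\dots,n$. The terms with $C_j$ cancel, and (\ref{lax}) remains.

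{\it Step 3: the trace.} When (\ref{lax}) is squared, the derivative in
$K_{jj}$ also acts on $P_{lm}$. We have
$\pa_jP_{lm}=\Xi^{-1}[e_{lm},C_j]\,\Xi$ and $\sum_j[C_j,e_{jj}]=Y$. Therefore
$$
\sum_j\tr(P_{jj}\,\pa_jP_{lm})=\tr(e_{lm}Y)=Y_{ml}\,,
$$
and the left side of (\ref{tr}) equals
\begin{equation}\label{S}
S[K]:=\tr K^2-\tr(YK)=\sum_jK_{jj}^2+\sum_{j\ne k}K_{jk}(K_{kj}-Y_{kj})\,.
\end{equation}

Now consider the right side of (\ref{tr}). On vectors of total weight $\nu$ in
$\cM(W(1))\otimes V$ we have $D_j=\nu_j-h_j$. By (\ref{LCM}) and (\ref{M}),
after evaluation at $t=(1,\dots,1)$ the entry $L^{CM}_{jk}$, $j\ne k$, acts on
such vectors as $K_{jk}+(\nu_j-1)Y_{jk}$. Hence $L^{CM}_{kj}$ acts on zero
weight vectors as $K_{kj}-Y_{kj}$. The result has weight $e_j-e_k$, and on it
$L^{CM}_{jk}$ acts as $K_{jk}$. Also $L^{CM}_{jj}=K_{jj}$ on zero weight vectors.
So $\tr L^{CM}(z)^2=S[K]$, which proves (\ref{tr}).

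For $n=0$ this computation shows that $e_{kj}e_{jk}=e_{jk}e_{kj}$ acts on
$\cM(W(1))[0]=W$ as $\si_{jk}(\si_{kj}+1)$. Together with (\ref{HCM}) this gives
(\ref{main}).
\end{proof}

\begin{rem}
Since $\rho$ is an algebra homomorphism, every quantum integral of the top
becomes an integral of the ECMM. At the level of symbols, (\ref{lax}) with
$n=0$ is the classical relation $L^{ET}=\Xi^{-1}L^{CM}\Xi$. The identity
$\sum_{j\ne k}\si_{jk}=\mathrm{id}_\gh$, valid for each $k$, then says that
$(1,\dots,1)$ is a left eigenvector of the residue of $L^{CM}$. This is the
eigenvector along which the modification of \cite{LOZ} is made.
\end{rem}

\section{Calogero-Moser model and Knizhnik-Zamolodchikov equations}

Let $\ka\in\mC$; the level is $\ell=\ka-N$. The elliptic KZ equations and the
KZB equations both have the form
\begin{equation}\label{KZ}
\ka\,\pa_{z_a}\Psi=H_a\Psi\quad(1\le a\le n)\,,\qquad
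2\pi i\ka\,\pa_\tau\Psi=H_\tau\Psi\,.
\end{equation}
In the KZB equations $\pa_\tau$ is taken at fixed $u$. In the elliptic KZ
equations $\Psi$ is a $V$-valued tensor field on $\mP(X)=\mP(\mC^N)$, and the
derivative is taken at a fixed point of this projective space. We denote the
latter derivative by $\pa_\tau^{\mP}$. Put
$$
\Pi=\eta(\tau)^{-(N-1)(N-2)/2}\prod_{j<k}\vartheta(u_{jk})\,,\qquad
s=\frac\ka N\,,\qquad G=\Pi^s\,\Xi_V\,,
$$
where $\eta$ is the Dedekind function.

\begin{theor}\label{t2}
Let the top carry tensor fields of type $W$ at $z_0$, and let the ECMM carry
$V_0=\cM(W(1-s))$. Then for every $\ka\in\mC$ and $1\le a\le n$
\begin{align*}
G\,\bigl(\ka\pa_{z_a}-\rho(H_a^{ET})\bigr)\,G^{-1}&=\ka\pa_{z_a}-H_a^{CM}\,,\\
G\,\bigl(2\pi i\ka\pa^{\mP}_\tau-\rho(H_\tau^{ET})\bigr)\,G^{-1}
&=2\pi i\ka\pa_\tau-H_\tau^{CM}\,.
\end{align*}
Thus $\Psi\mapsto G\Psi$ is a bijection between the local solutions of the
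elliptic KZ equations and those of the KZB equations.
\end{theor}

We use the notation $\beta=(\beta_1,\dots,\beta_N)\in\gh$,
$\beta^2=\sum\beta_j^2$, and
$$
\cE=\sum_{j\ne k}E_2(u_{jk})\,,\qquad
\si_E=\sum_{j\ne k}E_2(u_{jk})\si_{jk}\,,\qquad
\delta=2\pi iN\pa_\tau-\pa_\beta\,,
$$
$$
M(z)=\sum_{j\ne k}\bigl(\phi'(u_{kj},z)e_{jk}+E_2(u_{jk})e_{jj}\bigr)\,.
$$
Note that $\pa_j\log\Pi=\beta_j$ and $\sum_j\pa_j\beta_j=-\cE$. The matrix $M$ is
the second matrix of the spinless Lax pair. Its relation to $\pa_\tau\Xi$ in the
next lemma is of the kind studied in \cite{VZ}.

\begin{lem}\label{ld}
We have
\begin{align}
2\pi iN\,\pa^\mP_\tau&=\delta-\si_E\,,\label{d1}\\
(\delta\Xi)\,\Xi^{-1}&=M(z)+\text{\rm a scalar matrix}\,,\label{d2}\\
\delta\log\Pi&=-\oh(\beta^2+\cE)\,.\label{d3}
\end{align}
\end{lem}

\begin{proof}
A fixed point of $\mP(X)$ is represented by a combination $f$ of the $\theta_r$
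with constant coefficients. By (\ref{heat}) its zeros move according to
$$
4\pi iN\,\frac{du_j}{d\tau}=-\frac{f''(u_j)}{f'(u_j)}=-2\beta_j\,.
$$
Hence on tensor fields $2\pi iN\pa^\mP_\tau=2\pi iN\pa_\tau-\cL_\beta$. The
Jacobian matrix of $\beta$ is $-\si_E$, and (\ref{d1}) follows.

On functions, $\delta$ is $2\pi iN$ times the derivative along this motion. In
(\ref{Xi}) we may replace $f_u$ by the proportional function $f$, since this
changes (\ref{d2}) only by a scalar. Let $g$ also be a constant combination of
the $\theta_r$. With $y=x-u_j$ write
$$
f(x)=f'(u_j)\,(y+\beta_jy^2+\gamma_jy^3+\dots)\,,\qquad
\frac{g(x-z/N)}{f(x)}=\frac{\psi_j}y+w_0+w_1y+\dots
$$
Both $f(x)$ and $g(x-z/N)$ satisfy (\ref{heat}). Differentiating
$\psi_j=g(u_j-z/N)/f'(u_j)$ we get
\begin{align*}
2\,\delta\psi_j&=2(w_1+\beta_jw_0+\gamma_j\psi_j)-2\beta_j(w_0+\beta_j\psi_j)
-(6\gamma_j-4\beta_j^2)\psi_j\\
&=2w_1+2(\beta_j^2-2\gamma_j)\psi_j\,.
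\end{align*}
The product formula for $f$ gives
$\beta_j^2-2\gamma_j=\sum_{k\ne j}E_2(u_{jk})+c$. Formula (\ref{int}) gives
$w_1=\sum_{k\ne j}\phi'(u_{kj},z)\psi_k+\tilde c\,\psi_j$. The numbers $c$ and
$\tilde c$ do not depend on $j$, which proves (\ref{d2}).

By Macdonald's identity for the affine root system $A_{N-1}^{(1)}$ \cite{Mac},
$\Pi$ is an alternating sum of theta series of level $N$. Hence
$4\pi iN\pa_\tau\Pi=\Delta\Pi=(\beta^2-\cE)\Pi$. Since
$\pa_\beta\log\Pi=\beta^2$, we obtain (\ref{d3}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Put $M_V=\sum_{a\ge1}M(z_a)^{(a)}$ and
$$
\Theta=-s\,(\pa_\beta+\si_E+M_V)+\frac{s^2}2(\beta^2+\cE)\,.
$$
Formula (\ref{dX}) and Lemma \ref{ld} give
\begin{equation}\label{der}
G\,\ka\pa_{z_a}G^{-1}=\ka\pa_{z_a}+sA_0(z_a)^{(a)}\,,\qquad
G\,2\pi i\ka\pa_\tau^\mP\,G^{-1}=2\pi i\ka\pa_\tau+\Theta\,.
\end{equation}
We show that the Hamiltonians acquire the same extra terms.

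Let $\tilde K$ be the matrix (\ref{K}) with $\si_{jk}$ replaced by
$\si_{jk}-s$. By Step 3 above, $S[\tilde K]=\tr L^{CM}(z)^2$ for
$V_0=\cM(W(1-s))$. Conjugation by $\Pi^s$ replaces $\pa_j$ by
$\pa_j-s\beta_j$, so $\Pi^sK\Pi^{-s}=\tilde K+sA_0$. We have
$$
\tr(\tilde KA_0)=\tr(A_0\tilde K)+\cE\,,\quad
\tr A_0^2=\beta^2+\tr Y^2\,,\quad\tr(YA_0)=-\tr Y^2\,.
$$
Therefore, by (\ref{S}),
\begin{equation}\label{sh}
\oh\,G\rho\bigl(\tr L^{ET}(z)^2\bigr)G^{-1}=\oh S[\tilde K]+s\tr(A_0\tilde K)
+\frac s2\,\cE+\frac{s^2}2\beta^2+\frac{s^2+s}2\tr Y^2\,.
\end{equation}
Multiples of $E_2(z)$ affect only the coefficient $c_0$ in (\ref{exp}). Modulo
such terms, (\ref{f1}) and (\ref{f2}) give $\tr Y^2=-\cE$ and
$$
\tr(A_0\tilde K)=-\pa_\beta-\si_E-M_V+s\cE
+\sum_{a\ge1}\bigl(E_1(z-z_a)-E_1(z)\bigr)A_0(z_a)^{(a)}\,.
$$
Substitute these expressions into (\ref{sh}) and compare with (\ref{exp}). The
result is
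$$
G\rho(H_a^{ET})G^{-1}=H_a^{CM}+sA_0(z_a)^{(a)}\,,\qquad
G\rho(H_\tau^{ET})G^{-1}=H_\tau^{CM}+\Theta\,.
$$
Subtracting this from (\ref{der}) completes the proof.
\end{proof}

\section{Calogero-Moser model and finite-dimensional representations}

{\sl Correspondence of the highest weights}

Write a dominant integral weight of $\sln$ as $\la=(\la_1\ge\dots\ge\la_N)$
with $\sum\la_j=0$, and let $V_\la$ be the corresponding irreducible module.
Let $W[w_1,\dots,w_{N-1}]$ be the irreducible $\mathrm{gl}(\gh)$-module with the
indicated highest weight, so that $\gh=W[1,0,\dots,0]$. We use the Borel-Weil
theorem in the following form \cite{BE}: the global tensor fields of type
$$
W_\la=W[\la_1,\dots,\la_{N-1}]
$$
on $\mP(X)$ form the module $V_\la$. Applied to the dual projective space, with
coordinates $t_j$, it gives an embedding
\begin{equation}\label{emb}
V_\mu\subset\cM\bigl(W[\mu_2,\dots,\mu_N]\bigr)\,.
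\end{equation}
Indeed, in the coordinates $\log t$ a global field of weight $\nu$ has the form
$t^\nu w$.

\begin{cor}\label{c1}
Let $\ka=\ell+N$ be any complex number.

{\rm(i)} For every dominant integral $\mu$, the map $G^{-1}$ embeds the local
solutions of the KZB equations in $(V_\mu\otimes V)[0]$ into the solutions of
the elliptic KZ equations on tensor fields of type
$W[\mu_2+\ell/N,\dots,\mu_N+\ell/N]$.

{\rm(ii)} For every dominant integral $\la$, the map $G$ embeds the solutions
of the elliptic KZ equations in $V_\la\otimes V$ into the solutions of the KZB
equations with $V_0=\cM(W_\la(-\ell/N))$.

{\rm(iii)} Every eigenvector of $H^{ET}$ in $V_\la$ gives an eigenfunction, with
the same eigenvalue, of the operator (\ref{main}) with spin space $W_\la$. If
all $\la_j$ are integers, this eigenfunction is an elliptic function of $u$.
\end{cor}

\begin{proof}
Since $1-s=-\ell/N$, parts (i) and (ii) follow from Theorem \ref{t2}, the
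Borel-Weil theorem and (\ref{emb}). The first claim of (iii) follows from
(\ref{main}). If the $\la_j$ are integers, the elements of $V_\la$ are ordinary
algebraic tensor fields. The map $u\mapsto[f_u]$ factors through the abelian
variety $\gh/(\gh\cap\Gamma^N)$, on which the coordinate frame is translation
invariant. So the components of these fields are meromorphic functions on this
variety.
\end{proof}

Part (i) shows that the KZB equations in every finite-dimensional
representation are a subsystem of a non-stationary top. The weights in (i) and
(ii) are related by
$$
\mu=\Bigl(\la_N+\ell-\frac\ell N,\ \la_1-\frac\ell N,\ \dots,\
\la_{N-1}-\frac\ell N\Bigr)\,,
$$
which is the rotation of the affine Dynkin diagram at level $\ell$, as expected
from \cite{FS}. Since the modules $V_\la$ separate the elements of $U(\sln)$,
the homomorphism (\ref{rho}) is injective.

\bigskip
{\sl The spinless case}

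Let $\dim W=1$, with $\si_{jk}=c$. Then (\ref{main}) is the spinless Hamiltonian
with coupling $c(c+1)$. In affine coordinates on $\mP^{N-1}$ the operators
$\rho(T)$ have polynomial coefficients, and for $Nc\in\mZ_{\ge0}$ they preserve
the polynomials of degree at most $Nc$. This is the hidden algebra discussed in
\cite{ST,MS}.

The case $N=2$, $c=\oh$ provides a check of the constants. Write
$E_2=\wp+2\eta_1$ and $q=u_1-u_2$. In the two-dimensional representation
$H^{ET}=\frac14\sum_{\al\neq0}E_2(\omega_\al)=\frac32\eta_1$. The eigenvalue
equation for (\ref{main}) becomes $\psi''=\frac34\wp(q)\psi$. Its solutions are
Halphen's functions $\wp'(q/2)^{-1/2}\bigl(c_1+c_2\wp(q/2)\bigr)$, which are
the global fields of this type on $\mP^1$.

\bigskip
{\sl Intertwining operators}

For dominant integral $\la$ and $0\le i\le N-1$ put
$$
W_i=W[\la_1,\dots,\la_{N-1-i},\ \la_{N-i+1}-1,\dots,\la_N-1]\,,
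$$
and let $\cW_i$ be the sheaf of tensor fields of type $W_i$ on $\mP^{N-1}$. The
Bernstein-Gelfand-Gelfand resolution \cite{BE} is an exact sequence of sheaves
$$
0\longrightarrow V_\la\longrightarrow\cW_0\xrightarrow{\ d_1\ }\cW_1
\xrightarrow{\ d_2\ }\dots\xrightarrow{\,d_{N-1}\,}\cW_{N-1}\longrightarrow0\,.
$$
Here $d_i$ is an $\sln$-invariant differential operator of order
$\la_{N-i}-\la_{N-i+1}+1$.

\begin{cor}
Let $H_{W}$ denote the right side of (\ref{main}) with spin space $W$. In the
coordinates $u$,
$$
H_{W_i}\,d_i=d_i\,H_{W_{i-1}}\,,\qquad1\le i\le N-1\,.
$$
The local kernel of $d_1$ is invariant under $H_{W_0}$, and on it $H_{W_0}$ acts
as the top in $V_\la$. For every $\ka$ and $n$, the operator
$G\,d_i\,G^{-1}$ intertwines the KZB equations with $V_0=\cM(W_{i-1}(1-s))$ and
those with $V_0=\cM(W_i(1-s))$.
\end{cor}

\begin{proof}
The operator $d_i$ commutes with $\rho(U(\sln))$. As an operator on
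$\mP(\mC^N)$ it does not depend on $\tau$ or $z_a$, so it also commutes with
$\pa_\tau^\mP$ and $\pa_{z_a}$. Now apply Theorems \ref{t1} and \ref{t2} and the
exactness at $\cW_0$.
\end{proof}

For $N=2$ and $\la=(m,-m)$ with integer $m$, both $H_{W_0}$ and $H_{W_1}$ are
the Lam\'e operator with coupling $m(m+1)$. Then $d_1$ is a commuting operator
of order $2m+1$, whose kernel is spanned by the Lam\'e polynomials. The
corollary extends this Burchnall-Chaundy pair to all $N$ and $\la$.

\bigskip

The following diagram collects the results. Its bottom row is the
correspondence of \cite{LOZ,O}, and the two upper rows are Theorems \ref{t2}
and \ref{t1}.
$$
\begin{array}{ccc}
\fbox{Elliptic KZ equations}&\xrightarrow{\ \ \Pi^{\ka/N}\Xi_V\ \ }&
\fbox{KZB equations}\\[4pt]
\Big\downarrow{\scriptstyle\ \ka\to0}&&\Big\downarrow{\scriptstyle\ \ka\to0}\\[8pt]
\fbox{Quantum ET}&\xrightarrow{\quad\rho,\ \Xi_V\quad}&
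\fbox{Quantum ECMM with spin}\\[4pt]
\Big\downarrow{\scriptstyle\ \text{symbols}}&&
\Big\downarrow{\scriptstyle\ \text{symbols}}\\[8pt]
\fbox{Classical ET}&\xrightarrow{\qquad\Xi\qquad}&
\fbox{Classical ECMM with spin}
\end{array}
$$

{\small
\begin{thebibliography}{99}

\bibitem{ACF} G.~Arutyunov, L.~Chekhov, S.~Frolov, $R$-matrix quantization of
the elliptic Ruijsenaars-Schneider model, Commun. Math. Phys. 192 (1998).

\bibitem{BLP} H.~Babujian, A.~Lima-Santos, R.~Poghossian,
Knizhnik-Zamolodchikov-Bernard equations connected with the eight-vertex model,
solv-int/9804015.

\bibitem{BE} R.~Baston, M.~Eastwood, {\it The Penrose Transform: Its Interaction
with Representation Theory}, Oxford University Press, 1989.

\bibitem{B} D.~Bernard, On the Wess-Zumino-Witten models on the torus, Nucl.
Phys. B303 (1988).

\bibitem{E} P.~Etingof, Representations of affine Lie algebras, elliptic
$r$-matrix systems, and special functions, hep-th/9303018.

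\bibitem{ES} P.~Etingof, O.~Schiffmann, A link between two elliptic quantum
groups, math/9801108.

\bibitem{FP} G.~Felder, V.~Pasquier, A simple construction of elliptic
$R$-matrices, Lett. Math. Phys. 32 (1994).

\bibitem{FW} G.~Felder, C.~Wieczerkowski, Conformal blocks on elliptic curves
and the Knizhnik-Zamolodchikov-Bernard equations, hep-th/9411004.

\bibitem{FS} J.~Fuchs, C.~Schweigert, The action of outer automorphisms on
bundles of chiral blocks, Commun. Math. Phys. 206 (1999).

\bibitem{GH} J.~Gibbons, T.~Hermsen, A generalisation of the Calogero-Moser
system, Physica D11 (1984).

\bibitem{H} K.~Hasegawa, Ruijsenaars' commuting difference operators as
commuting transfer matrices, Commun. Math. Phys. 187 (1997).

\bibitem{Kr} I.~Krichever, Elliptic solutions of the Kadomtsev-Petviashvili
equation and integrable systems of particles, Funct. Anal. Appl. 14 (1980).

\bibitem{KT} G.~Kuroki, T.~Takebe, Twisted Wess-Zumino-Witten models on elliptic
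curves, q-alg/9612033.

\bibitem{LOSZ} A.~Levin, M.~Olshanetsky, A.~Smirnov, A.~Zotov, Hecke
transformations of conformal blocks in WZW theory. I. KZB equations for
non-trivial bundles, SIGMA 8 (2012) 095, arXiv:1207.4386.

\bibitem{LOZ} A.~Levin, M.~Olshanetsky, A.~Zotov, Hitchin systems -- symplectic
Hecke correspondence and two-dimensional version, nlin/0110045.

\bibitem{Mac} I.~G.~Macdonald, Affine root systems and Dedekind's
$\eta$-function, Invent. Math. 15 (1972).

\bibitem{MS} M.~Matushko, V.~Sokolov, Polynomial forms for quantum elliptic
Calogero-Moser Hamiltonians, Theor. Math. Phys. 191 (2017); see also Sect.~3.1
of arXiv:1711.10613.

\bibitem{O} M.~Olshanetsky, Universality of Calogero-Moser model, preprint
ITEP-TH-40/04 (2004).

\bibitem{SU} Y.~Shibukawa, K.~Ueno, Completely $\mZ$ symmetric $R$ matrix, Lett.
Math. Phys. 25 (1992).

\bibitem{SmT} Yu.~Smirnov, A.~Turbiner, $gl_{n+1}$ algebra of matrix
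differential operators and matrix quasi-exactly-solvable problems,
arXiv:1306.1377.

\bibitem{ST} V.~Sokolov, A.~Turbiner, Quasi-exact-solvability of the $A_2/G_2$
elliptic model: algebraic forms, $sl(3)/g^{(2)}$ hidden algebra, polynomial
eigenfunctions, arXiv:1409.7439.

\bibitem{VZ} M.~Vasilyev, A.~Zotov, On factorized Lax pairs for classical
many-body integrable systems, arXiv:1804.02777.

\end{thebibliography}
}
\end{document}
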